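\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bD{\mathbb D}
\def\bN{\mathbb N}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fU{\mathfrak U}
\def\al{\alpha}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\de{\partial}
\def\inv{^{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\newcommand\SK{\cS(G)^{{\rm Int}(K)}}
\newcommand\DK{\bD(G)^{{\rm Int}(K)}}
\newcommand\size{\langle\tau\rangle}

\title[Schwartz correspondence for real motion groups]{Schwartz correspondence\\ for real motion groups in all dimensions}
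\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gelfand pair of polynomial growth satisfies the {\it Schwartz correspondence} if its spherical transform identifies the invariant Schwartz functions on the group with the restrictions of Schwartz functions to the Gelfand spectrum, embedded in a euclidean space.

Astengo, Di Blasio and Ricci established this property for the strong Gelfand pairs $(M_n(\mathbb R),SO_n)$, $n=3,4$, through an explicit analysis of the two cases. We give a short proof, which computes neither generators nor eigenvalues and applies to every $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact subgroup of a connected Lie group $G$. One calls $(G,K)$ a Gelfand pair when convolution is commutative on bi-$K$-invariant integrable functions. It is a {\it strong Gelfand pair} when convolution is commutative on the larger algebra $L^1(G)^{{\rm Int}(K)}$ of $K$-central functions, those with
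$$
f(kgk\inv)=f(g)\ ,\qquad g\in G,\ k\in K\ .
$$

For a strong pair, the algebra $\DK$ of left-invariant differential operators that commute with conjugation by $K$ is commutative and finitely generated. Its $K$-central joint eigenfunctions with value $1$ at the identity are the spherical functions, and the bounded ones form the Gelfand spectrum. Given generators $\cD=\{D_1,\dots,D_\ell\}$, a spherical function is determined by its $\ell$ eigenvalues, and the spectrum becomes a closed set $\Sigma_\cD\subset\bC^\ell$ \cite{FR}. The spherical transform
$$
\cG f(\ph)=\int_G f(g)\,\ph(g\inv)\,dg
$$
is then a function on $\Sigma_\cD$.

Suppose that $G$ has polynomial growth and that the $D_j$ are symmetric. Then $\Sigma_\cD\subset\bR^\ell$ \cite[Lemma 4.1]{ADR3}, and we can form the Fr\'echet space
$$
\cS(\Sigma_\cD)=\cS(\bR^\ell)/\{u: u_{|\Sigma_\cD}=0\}
$$
of restrictions of Schwartz functions. The {\it Schwartz correspondence} is the following property.
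\begin{enumerate}
\item[(S)] {\it $\cG$ is an isomorphism of Fr\'echet spaces from $\SK$ onto $\cS(\Sigma_\cD)$.}
\end{enumerate}
If (S) holds for one system of symmetric generators, it holds for all \cite[Cor.~4.3]{ADR3}.

The analogous property for ordinary Gelfand pairs is known for many nilpotent pairs, see e.g.\ \cite{ADR2,FRY}, and for compact pairs \cite{ADR3}. The study of strong pairs is due to Astengo, Di Blasio and Ricci. They considered abelian $K$ in \cite{ADR3} and the complex motion group $U_2\ltimes\bC^2$ in \cite{ADR4}. In \cite[Thm.~1.1]{ADR5} they proved (S) for the real motion groups $M_n(\bR)=SO_n\ltimes\bR^n$ with $n=3,4$. Our purpose is to give a simpler proof of this last result. The dimension plays no role in the argument, and we obtain the following.

\begin{theorem}\label{main}
For every $n\ge2$, and in particular for $n=3,4$, property {\rm(S)} holds for the strong Gelfand pair $\big(M_n(\bR),SO_n\big)$.
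\end{theorem}

We know of no earlier proof for $n\ge5$.

\medskip

The main task is to extend $\cG f$ from $\Sigma_\cD$ to $\bR^\ell$. The part of $\Sigma_\cD$ that belongs to a $K$-type $\tau\in\widehat K$ is a finite union of curves with a common endpoint. The Taylor coefficients of an extension at that point must solve a sequence of linear systems, usually overdetermined, whose data are the derivatives of $\cG f$ along the curves. One has to show that
\begin{enumerate}[\rm(i)]
\item these systems are solvable;
\item they have solutions bounded by the data times a factor of polynomial growth in~$\tau$.
\end{enumerate}

These two points occupy Sections 4, 5 and 6.1 of \cite{ADR5}. There, (i) is deduced from the decomposition of $\tau'\otimes\tau$ into irreducibles and from a representation formula for equivariant Schwartz functions. For (ii), Cramer's rule is combined with estimates on quotients of Vandermonde determinants, after a splitting by parity if $n=3$ and a suitable shear if $n=4$.

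Here each point takes a few lines. For (i), Burnside's theorem shows that every Taylor term of the matrix-valued Fourier transform of $f$ is the symbol of an invariant differential operator. This operator is a polynomial in the generators, and the coefficients of the polynomial solve the system (Lemma~\ref{solvable}). For (ii), the generators can be chosen so that the systems have integer coefficients. A nonzero minor then has modulus at least~$1$, and there is no need to compute it (Lemma~\ref{cramer}).

The remaining ideas come from earlier work, although we include their proofs. The construction of an extension as a Borel series plus a flat term follows \cite{ADR4} and \cite[Sect.~6.2]{ADR5}. That the extension for a single $K$-type may depend on the norm being estimated is the principle of \cite[Thm.~7.1]{ADR3}; here it reduces to completeness of $\cS(\Sigma_\cD)$. The lifting of equivariant polynomials to invariant operators appears in \cite[Sect.~2]{RS}. Continuity of $\cG\inv$ is a special case of a multiplier theorem of Martini \cite[Prop.~4.2.1]{Mar}. Besides textbook material and the generalities recalled above, the only result we quote without proof is the list of bounded spherical functions, taken from \cite{RS}.

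\medskip

Section~\ref{s:group} expresses the spherical transform through the Fourier transform on $K\times\bR^n$. In Section~\ref{s:spectrum} we choose the generators, prove continuity of $\cG\inv$ and establish (i). Section~\ref{s:extension} contains (ii), the construction of the extensions and the proof of Theorem~\ref{main}.

\section{Spherical analysis on the euclidean motion group}\label{s:group}

This section sets up notation and collects standard formulas. From now on $n\ge2$, $K=SO_n$ and $G=K\ltimes\bR^n$, with product $(k,y)(k',y')=(kk',y+ky')$.

On euclidean spaces we use the norms
$$
\|u\|_{(N)}=\max_{|\al|\le N}\,\sup_x\,(1+|x|)^N|\de^\al u(x)|\ .
$$
The corresponding quotient norms on $\cS(\Sigma_\cD)$, obtained by taking the infimum over all Schwartz extensions, are denoted in the same way.

\subsection{The Fourier transform}
The Lie algebra $\fg=\fk\oplus\bR^n$ has a basis formed by the matrices $X_{pq}=E_{pq}-E_{qp}$, $p<q$, and the coordinate vectors $Y_1,\dots,Y_n$. Its structure constants are integers. We identify the complex enveloping algebra $\fU(\fg)$ with $\bD(G)$, so that $\DK=\fU(\fg)^{\Ad(K)}$. This algebra contains
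$$
\Delta=-\sum_jY_j^2\ ,\qquad \Omega=-\sum_{p<q}X_{pq}^2\ .
$$

Let $\tau\in\widehat K$ act unitarily on the space $\cV_\tau$, of dimension $d_\tau$. Operators on $\cV_\tau$ are given the operator norm. We write $d\tau(1+\Omega)=\size I$. Since each $-d\tau(X_{pq})^2$ is nonnegative, $\size\ge1$ and
\begin{equation}\label{dtau}
\|d\tau(X_{pq})\|\le\size^{1/2}\ .
\end{equation}
If $\lambda\in\bZ^{\lfloor n/2\rfloor}$ is the highest weight of $\tau$, then $\size\ge1+|\lambda|^2$. Hence $\sum_\tau\size^{-n}<\infty$ and, by Weyl's formula, $d_\tau$ grows at most polynomially in $\size$.

The space $\cS(G)$ consists of the smooth functions $f$ such that $(1+|y|)^NDf$ is bounded for all $N\in\bN$ and $D\in\bD(G)$. As $Y_j=\sum_pk_{pj}\de_{y_p}$, it coincides with the Schwartz space of the direct product $K\times\bR^n$. Set
$$
\widehat f(\tau,\eta)=\int_{\bR^n}\int_K f(k,y)\,e^{-iy\cdot\eta}\,\tau(k\inv)\,dk\,dy\ ,\qquad w=w(\tau,\eta)=\size+|\eta|^2\ .
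$$
The map $f\mapsto\widehat f$ is an isomorphism of $\cS(G)$ onto the space of families $F$ of smooth functions $F(\tau,\cdot):\bR^n\to\End(\cV_\tau)$ for which all the norms
\begin{equation}\label{normF}
\|F\|_{(N)}=\max_{|\al|\le N}\,\sup_{\tau,\eta}\,w^N\|\de_\eta^\al F(\tau,\eta)\|
\end{equation}
are finite. Indeed, $w^N\de_\eta^\al\widehat f$ is the transform of $(1+\Omega+\Delta)^N\big((-iy)^\al f\big)$. Conversely, the bounds above allow termwise differentiation and integration by parts in the inversion formula
$$
f(k,y)=(2\pi)^{-n}\sum_\tau d_\tau\int_{\bR^n}\tr\big(F(\tau,\eta)\tau(k)\big)\,e^{iy\cdot\eta}\,d\eta\ .
$$

The function $f$ is $K$-central exactly when $F=\widehat f$ is {\it equivariant}, that is,
$$
F(\tau,k\eta)=\tau(k)F(\tau,\eta)\tau(k)\inv\ ,\qquad k\in K\ .
$$
Let $o=(0,\dots,0,1)$. Under its stabilizer $SO_{n-1}$, the space $\cV_\tau$ is an orthogonal sum of pairwise inequivalent irreducible subspaces $\cV_\sigma$ \cite[Ch.~8]{GW}. If $F$ is equivariant, Schur's lemma shows that $F(\tau,\rho o)$ acts on $\cV_\sigma$ as a scalar, which we call $F_{\tau,\sigma}(\rho)$. These scalars, for $\rho\ge0$, determine $F$.

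\subsection{Symbols of invariant differential operators}
By the Poincar\'e--Birkhoff--Witt theorem, every $D\in\fU(\fg)$ has a unique expression $D=\sum_\beta(-iY)^\beta U_\beta$ with $U_\beta\in\fU(\fk)$. We say that $D$ is {\it homogeneous of degree $m$} if only terms with $|\beta|=m$ occur. This grading of $\fU(\fg)$ is preserved by $\Ad(K)$ and by the formal adjoint $D\mapsto D^*$. The {\it symbol} of $D$ is
$$
\widehat D(\tau,\eta)=\sum_\beta\eta^\beta\,d\tau(U_\beta)\ .
$$
It satisfies
\begin{equation}\label{Ad}
\widehat{\Ad(k)D}\,(\tau,\eta)=\tau(k)\,\widehat D(\tau,k\inv\eta)\,\tau(k)\inv\ ,
\end{equation}
so the symbol of an operator $D\in\DK$ is equivariant. For such a $D$, the function $e_{\tau,\eta}(k,y)=e^{iy\cdot\eta}\tau(k)$ satisfies
\begin{equation}\label{De}
De_{\tau,\eta}(k,y)=e_{\tau,\eta}(k,y)\,\widehat D(\tau,k\inv\eta)=\widehat D(\tau,\eta)\,e_{\tau,\eta}(k,y)\ .
\end{equation}

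\subsection{Spherical functions}
Let $P_\sigma$ be the orthogonal projection of $\cV_\tau$ onto $\cV_\sigma$. By \cite[Sects.~7 and 11]{RS}, where the labelling differs by passage to contragredients, the bounded spherical functions of $(G,K)$ are
$$
\ph_{\tau,\sigma,\rho}(g)=\frac1{\dim\cV_\sigma}\int_K\tr\big(P_\sigma\, e_{\tau,\rho o}(kgk\inv)\big)\,dk\ ,\qquad \tau\in\widehat K,\ \ \cV_\sigma\subset\cV_\tau,\ \ \rho\ge0\ .
$$
For $D\in\DK$ and $f\in\SK$ we have
\begin{equation}\label{dictionary}
D\ph_{\tau,\sigma,\rho}=\widehat D_{\tau,\sigma}(\rho)\,\ph_{\tau,\sigma,\rho}\ ,\qquad\quad \cG f(\ph_{\tau,\sigma,\rho})=\widehat f_{\tau,\sigma}(\rho)\ .
\end{equation}
The first formula follows from \eqref{De}. For the second, note that $f(k,ky)=f(k,y)$, so that the substitution $y\mapsto ky$ gives $\int_Gf(g)e_{\tau,\eta}(g\inv)\,dg=\widehat f(\tau,\eta)$. In particular, $\cG$ is injective on $\SK$.

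\section{Integral generators and the Gelfand spectrum $\Sigma_\cD$}\label{s:spectrum}

In this section we embed the spectrum as a union of curves through lattice points. We then treat the inverse transform and prove statement (i) of the Introduction.

\subsection{The choice of generators}

\begin{lemma}\label{integral}
The algebra $\DK$ has a finite system $\cD$ of symmetric homogeneous generators, containing $\Delta$ and $\Omega$, such that $\widehat D_{\tau,\sigma}(1)\in\bZ$ for all $D\in\cD$ and all $\tau,\sigma$.
\end{lemma}

\begin{proof}
Let $\cR$ be the subring of $\fU(\fg)$ generated by $\bZ[i]$, the $X_{pq}$ and the $Y_j$. As $K$ is connected, $D$ is invariant if and only if $[X_{pq},D]=0$ for all $p,q$. In the Poincar\'e--Birkhoff--Witt coordinates of $D$ these are linear equations with integer coefficients, and they do not mix different degrees. Hence $\DK$ is spanned by homogeneous elements of $\cR$. Replacing $D$ by $D+D^*$ and $i(D-D^*)$, we may take these elements symmetric. Since the algebra is finitely generated, finitely many of them generate it. Together with $\Delta$ and $\Omega$, they form our system $\cD$.

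For $D\in\cD$ we have $\widehat D(\tau,o)=d\tau(U)$, where $U$ is a noncommutative polynomial in the $X_{pq}$ with coefficients in $\bZ[i]$. The representation $\tau$ occurs in some tensor power $W$ of $\bC^n$, and $U$ acts on $W$ by a matrix with entries in $\bZ[i]$. Thus its eigenvalue $\widehat D_{\tau,\sigma}(1)$ is an algebraic integer. It is real, by \eqref{dictionary} and the symmetry of $D$. It remains to show that it lies in $\bQ(i)$. For this it suffices to embed $\cV_\tau$ in $W$ so that $\cV_\sigma$ contains a nonzero vector with coordinates in $\bQ(i)$.

The standard Cartan subalgebras of $\mathfrak{so}_n(\bC)$ and $\mathfrak{so}_{n-1}(\bC)$ are spanned by elements $iX_{12},iX_{34},\dots$, which have integer eigenvalues on $W$, and the root vectors can be taken to be matrices over $\bZ[i]$. So, for either algebra, the highest weight vectors of a given weight in $W$ are the nonzero solutions of a linear system over $\bQ(i)$. Choose a highest weight vector $v$ for $\tau$ with coordinates in $\bQ(i)$. Then $\cV_\tau=\fU(\fk)v$ is a subspace of $W$ defined over $\bQ(i)$. Hence so is the highest weight line of $\sigma$ in $\cV_\tau$.
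\end{proof}

We fix such a system $\cD$. We order it so that $D_1=\Delta,D_2,\dots,D_r$ have positive degrees $\kappa_1=2,\kappa_2,\dots,\kappa_r$, while $D_{r+1}=\Omega,\dots,D_\ell$ have degree $0$. Points of $\bR^\ell$ are written $(\xi,\zeta)\in\bR^r\times\bR^{\ell-r}$. For $\rho\ge0$, $\al\in\bN^r$ and $A\subset\bR^r$ we put
$$
\delta_\rho\xi=(\rho^{\kappa_1}\xi_1,\dots,\rho^{\kappa_r}\xi_r)\ ,\qquad[\al]=\sum_j\kappa_j\al_j\ ,\qquad\Gamma_A=\{\delta_\rho a:a\in A,\ \rho\ge0\}\ .
$$

The generators of degree $0$ are central in $\fU(\fk)$, so they act on $\cV_\tau$ by scalars. By \eqref{dictionary} and Lemma~\ref{integral}, the point of $\Sigma_\cD$ that represents $\ph_{\tau,\sigma,\rho}$ has the form
\begin{equation}\label{point}
(\delta_\rho a_{\tau,\sigma},\zeta_\tau)\ ,\qquad a_{\tau,\sigma}\in\{1\}\times\bZ^{r-1}\ ,\quad\zeta_\tau\in\bZ^{\ell-r}\ .
\end{equation}
The $\zeta_\tau$ are pairwise distinct, because $(0,\zeta_\tau)$ represents the function $\ph_{\tau,\sigma,0}(k,y)=d_\tau\inv\tr\tau(k)$. If $A_\tau$ denotes the finite set of the $a_{\tau,\sigma}$, then
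$$
\Sigma_\cD=\bigsqcup_{\tau\in\widehat K}\Gamma_{A_\tau}\times\{\zeta_\tau\}\ .
$$

The symbols $\widehat D_j$ are fixed polynomials in $\eta$ and the $d\tau(X_{pq})$. By \eqref{dtau}, there are $C>0$ and $s\in\bN$ such that, for all values of the indices,
\begin{equation}\label{growth}
\|\de_\eta^\al\widehat D_j(\tau,\eta)\|\le Cw^s\ ,\qquad |a_{\tau,\sigma}|+|\zeta_\tau|\le C\size^s\ .
\end{equation}

\subsection{The inverse spherical transform}
We use the classical device of writing a function of operators as a Fourier integral.

\begin{proposition}\label{inverse}
Every element of $\cS(\Sigma_\cD)$ is the spherical transform of a function in $\SK$, and $\cG\inv:\cS(\Sigma_\cD)\to\SK$ is continuous.
\end{proposition}

\begin{proof}
The operators $\widehat D_j(\tau,\eta)$ are hermitian and commute with each other. For $\eta=\rho o$ this holds because they act on each $\cV_\sigma$ by real scalars, and the general case follows by equivariance. So, given $u\in\cS(\bR^\ell)$, we can define an equivariant family
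$$
F(\tau,\eta)=u\big(\widehat D_1(\tau,\eta),\dots,\widehat D_\ell(\tau,\eta)\big)\ ,
$$
and $F_{\tau,\sigma}(\rho)=u(\delta_\rho a_{\tau,\sigma},\zeta_\tau)$.

Fix $N$, and let $L=(s+1)N$ and $v=(1+\xi_1+\zeta_1)^Lu$. Euclidean Fourier inversion gives
$$
F(\tau,\eta)=\frac{w^{-L}}{(2\pi)^{\ell}}\int_{\bR^\ell}\widehat v(t)\,e^{iH}\,dt\ ,\qquad H=\sum_jt_j\widehat D_j(\tau,\eta)\ .
$$
We iterate Duhamel's formula $\de e^{iH}=i\int_0^1e^{ixH}(\de H)e^{i(1-x)H}dx$. All the exponentials are unitary, so \eqref{growth} yields
$$
\|\de_\eta^\al e^{iH}\|\le C_N(1+|t|)^Nw^{sN}\ ,\qquad|\al|\le N\ .
$$
Since also $|\de_\eta^\al w^{-L}|\le C_Nw^{-L}$ for $|\al|\le N$, we obtain
$$
\|F\|_{(N)}\le C'_N\int_{\bR^\ell}(1+|t|)^N|\widehat v(t)|\,dt\le C''_N\|u\|_{(M)}
$$
for some $M=M(N)$. Thus all the norms \eqref{normF} are finite and $F=\widehat f$ with $f\in\SK$. By \eqref{dictionary}, $\cG f=u_{|\Sigma_\cD}$. Continuity follows on taking the infimum over all $u$ with the same restriction.
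\end{proof}

\subsection{Derivatives at the origin for a fixed $K$-type}
For a function $\psi$ on $\Gamma_A$ and $a\in A$, we write $\psi_a(\rho)=\psi(\delta_\rho a)$, $\rho\ge0$. If $\psi$ has a smooth extension with Taylor series $\sum x_\al\xi^\al$ at the origin, then, for every $m\in\bN$,
\begin{equation}\label{system}
\sum_{[\al]=m}a^\al x_\al=\frac{\psi_a^{(m)}(0)}{m!}\ ,\qquad a\in A\ .
\end{equation}
These are the linear systems mentioned in the Introduction.

\begin{lemma}\label{solvable}
Let $f\in\SK$ and $\tau\in\widehat K$. For $A=A_\tau$ and $\psi=\cG f(\cdot,\zeta_\tau)$, the system \eqref{system} is solvable for every $m$.
\end{lemma}

\begin{proof}
Let $T(\eta)=\sum_{|\beta|=m}\eta^\beta T_\beta$ be the term of degree $m$ in the Taylor series of $\widehat f(\tau,\cdot)$ at $0$. It is equivariant, since $\widehat f$ is. By Burnside's theorem $d\tau(\fU(\fk))=\End(\cV_\tau)$, so $T=\widehat D(\tau,\cdot)$ for some $D\in\fU(\fg)$. By \eqref{Ad}, this equality persists when $D$ is replaced by $\int_K\Ad(k)D\,dk$. We may therefore assume that $D$ is invariant, and write $D=p(D_1,\dots,D_\ell)$ for a polynomial $p$.

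Let $a=a_{\tau,\sigma}$. By \eqref{dictionary}, $\psi_a=\widehat f_{\tau,\sigma}$, so $T(\rho o)$ acts on $\cV_\sigma$ as the scalar $\rho^m\psi_a^{(m)}(0)/m!$. Computing the eigenvalue of $D$ on $\ph_{\tau,\sigma,\rho}$ first from \eqref{point} and then from \eqref{dictionary}, we find
$$
p(\delta_\rho a,\zeta_\tau)=\rho^m\,\frac{\psi_a^{(m)}(0)}{m!}\ ,\qquad\rho\ge0\ .
$$
Comparison of the coefficients of $\rho^m$ gives \eqref{system}, with $x_\al$ the coefficient of $\xi^\al$ in $p(\xi,\zeta_\tau)$.
\end{proof}

\section{Extensions with polynomial bounds and conclusion}\label{s:extension}

In this section we show that solvability of \eqref{system} suffices for the existence of a Schwartz extension with good bounds, and we deduce Theorem~\ref{main}. The group does not appear until the last subsection.

Let $R\ge1$, and let $A\subset\{1\}\times\bZ^{r-1}$ be a nonempty set with $|a|\le R$ for all $a\in A$. We call a function $\psi$ on $\Gamma_A$ {\it admissible} if each $\psi_a$ is smooth on $[0,\infty)$ and
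$$
|\psi|_N=\max_{a\in A}\ \max_{q\le N}\ \sup_{\rho\ge0}\,(1+\rho)^N|\psi_a^{(q)}(\rho)|<\infty\qquad\text{for all }N\in\bN\ .
$$

\begin{proposition}\label{extension}
For every $N\in\bN$ there are $C>0$ and $M\in\bN$, independent of $A$ and $R$, with the following property. If $\psi$ is admissible and \eqref{system} is solvable for every $m$, then $\psi$ has an extension $u\in\cS(\bR^r)$ with
$$
\|u\|_{(N)}\le CR^M|\psi|_M\ .
$$
\end{proposition}

The extension is allowed to depend on $N$. Below, $\kappa=\max_j\kappa_j$, and $\theta$ is a fixed smooth function, on $\bR^r$ or on $\bR^{\ell-r}$, equal to $1$ near $0$ and supported in the open ball of radius $1/2$. Its translates by distinct lattice points have disjoint supports.

\subsection{Control of the Taylor coefficients}

\begin{lemma}\label{cramer}
Let $\psi$ be admissible, and let $\nu=\nu(m)$ be the number of multiindices $\al$ with $[\al]=m$. If \eqref{system} is solvable, it has a solution with
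$$
|x_\al|\le\nu!\,R^{m\nu}\,|\psi|_m\ .
$$
\end{lemma}

\begin{proof}
The matrix $(a^\al)$ has $\nu$ columns, and its entries are integers of modulus at most $R^m$. If it vanishes, take $x=0$. Otherwise choose a nonsingular square submatrix $B$ of maximal size. The columns through $B$ span the column space, so there is a solution in which all the other unknowns are zero. The remaining unknowns, at most $\nu$ in number, are given by Cramer's rule for $B$. The numerators have modulus at most $\nu!\,R^{m\nu}|\psi|_m$, and the denominator $\det B$ is a nonzero integer.
\end{proof}

\subsection{Construction of the extension}
We first treat functions that are flat at the origin.

\begin{lemma}\label{flat}
Let $\psi$ be admissible, with every $\psi_a$ vanishing to infinite order at $0$. Then $\psi$ has an extension $v\in\cS(\bR^r)$ such that, for every $N$,
$$
\|v\|_{(N)}\le C_NR^{2N}|\psi|_{(\kappa+1)N}\ ,
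$$
with $C_N$ independent of $A$, $R$ and $\psi$.
\end{lemma}

\begin{proof}
On the half-space $\xi_1>0$ we use the coordinates $\rho=\sqrt{\xi_1}$ and $z=\delta_{1/\rho}\xi=(1,z_2,\dots,z_r)$. Define
$$
v(\xi)=\sum_{a\in A}\psi_a(\rho)\,\theta(z-a)\quad\text{if }\xi_1>0\ ,\qquad v(\xi)=0\quad\text{if }\xi_1\le0\ .
$$
The summands have disjoint supports in the half-space, and $v=\psi$ on $\Gamma_A$. We have
$$
\de_{\xi_1}=\frac1{2\rho}\,\de_\rho-\frac1{2\rho^2}\sum_{j\ge2}\kappa_jz_j\de_{z_j}\ ,\qquad\de_{\xi_j}=\rho^{-\kappa_j}\de_{z_j}\quad(j\ge2)\ .
$$
So, for $|\beta|\le N$, the operator $\de_\xi^\beta$ is a linear combination of terms $\rho^{-p}z^\gamma\de_\rho^q\de_z^{\gamma'}$ with $0\le p\le\kappa N$ and $q,|\gamma|,|\gamma'|\le N$. On the supports of the summands, $|z|\le2R$ and $1+|\xi|\le3R\max(1,\rho)^\kappa$. Hence, for $\xi_1>0$,
$$
(1+|\xi|)^N|\de^\beta v(\xi)|\le C_NR^{2N}\max(\rho,\rho\inv)^{\kappa N}\max_{a\in A,\ q\le N}|\psi_a^{(q)}(\rho)|\ .
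$$
Taylor's formula for $\rho\le1$, and the definition of the norms for $\rho\ge1$, give
$$
|\psi_a^{(q)}(\rho)|\le\min(\rho,\rho\inv)^{b}\,|\psi|_{q+b}\ ,\qquad b\in\bN\ .
$$
The choice $b=\kappa N+1$, with $N$ arbitrary, shows that every derivative of $v$ tends to $0$ uniformly as $\xi_1\to0^+$. Thus $v$ is smooth on $\bR^r$. The choice $b=\kappa N$ gives the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extension}]
We may assume $\psi\ne0$. Let $L=(\kappa+1)N$. In this proof $C$ and $M$ depend only on $N$ and the $\kappa_j$, and may increase from line to line. For each $m$, take the solution of \eqref{system} provided by Lemma~\ref{cramer}, and form the Borel series
$$
h(\xi)=\sum_{\al\in\bN^r}x_\al\,\xi^\al\,\theta(\xi/\eps_\al)\ .
$$
Here $\eps_\al=1$ if $|\al|\le L$. If $|\al|>L$, the norm $\|\cdot\|_{(|\al|-1)}$ of the term of index $\al$ is $O(\eps_\al)$, and we choose $\eps_\al\in(0,1]$ so that it is at most $2^{-|\al|}|\psi|_0$.

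The series then converges in $\cS(\bR^r)$. Its sum is supported in the unit ball and has Taylor series $\sum x_\al\xi^\al$ at $0$. The terms with $|\al|>L$ contribute at most $2^r|\psi|_0$ to $\|h\|_{(L)}$. Applying Lemma~\ref{cramer} to the finitely many other terms, we get
$$
\|h\|_{(L)}\le CR^M|\psi|_M\ .
$$

Let $\omega=\psi-h_{|\Gamma_A}$. As $a_1=1$, we have $h(\delta_\rho a)=0$ for $\rho\ge1$. So $\omega$ is admissible and, by the chain rule,
$$
|\omega|_L\le|\psi|_L+CR^L\|h\|_{(L)}\le CR^M|\psi|_M\ .
$$
By \eqref{system}, every $\omega_a$ vanishes to infinite order at $0$. If $v$ is the extension of $\omega$ given by Lemma~\ref{flat}, then $u=h+v$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
It suffices to consider the system $\cD$ of Lemma~\ref{integral}. In view of the injectivity of $\cG$ and of Proposition~\ref{inverse}, it remains to show that $\cG$ maps $\SK$ continuously into $\cS(\Sigma_\cD)$.

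Let $f\in\SK$, and let $\psi^\tau=\cG f(\cdot,\zeta_\tau)$, a function on $\Gamma_{A_\tau}$. By \eqref{dictionary}, each $\psi^\tau_a(\rho)$ is a diagonal entry of $\widehat f(\tau,\rho o)$ in an orthonormal basis independent of $\rho$. Hence $\psi^\tau$ is admissible and, by \eqref{normF},
\begin{equation}\label{decay}
|\psi^\tau|_M\le2^M\size^{-b}\,\|\widehat f\,\|_{(M+b)}\ ,\qquad M,b\in\bN\ .
\end{equation}
Let $g_\tau$ be the function on $\Sigma_\cD$ that equals $\cG f$ on $\Gamma_{A_\tau}\times\{\zeta_\tau\}$ and vanishes elsewhere.

Fix $N$. By Lemma~\ref{solvable} and \eqref{growth}, Proposition~\ref{extension} applies to $\psi^\tau$ with $R=C\size^s$, and yields an extension $u_{\tau,N}$. Since the $\zeta_\tau$ are distinct lattice points, $u_{\tau,N}(\xi)\,\theta(\zeta-\zeta_\tau)$ is a Schwartz extension of $g_\tau$. So $g_\tau\in\cS(\Sigma_\cD)$, and by \eqref{growth} and \eqref{decay} its quotient norm satisfies
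$$
\|g_\tau\|_{(N)}\le C_N\size^{s(N+M)}\,|\psi^\tau|_M\le C'_N\size^{-n}\,\|\widehat f\,\|_{(M')}\ .
$$
Here $M=M(N)$ comes from Proposition~\ref{extension}, and $M'=M+s(N+M)+n$.

The functions $g_\tau$ do not depend on $N$, and $\sum_\tau\size^{-n}<\infty$. Thus $\sum_\tau g_\tau$ converges absolutely in every norm of the Fr\'echet space $\cS(\Sigma_\cD)$. Convergence in this space implies pointwise convergence, so the sum is $\cG f$. We conclude that $\cG f\in\cS(\Sigma_\cD)$ and that $\|\cG f\|_{(N)}\le C''_N\|\widehat f\,\|_{(M')}$ for every $N$. \qed

\end{document}
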